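\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,multirow}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\bias}{\operatorname{bias}}

\title{Deterministic Algorithm for Unconstrained Submodular Maximization with Optimal Ratio and Nearly Linear Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximizing a non-negative submodular function without constraints is a basic problem in combinatorial optimization. Its optimal approximation ratio in the value oracle model is $1/2$. The randomized double greedy algorithm attains this ratio with $O(n)$ queries, where $n$ is the size of the ground set. The best known deterministic algorithm with the same ratio, due to Buchbinder and Feldman, needs $O(n^2)$ queries, and they asked whether this number can be reduced. We give a deterministic algorithm with ratio exactly $1/2$ that uses $O(n\log^4 n)$ queries. This is optimal up to a polylogarithmic factor. The algorithm maintains an explicit distribution over double greedy states and lets states of small probability postpone their decisions. The same method gives deterministic $3/4$-approximations with $O(n\log^4 n)$ queries for Submodular Max-SAT and for submodular welfare with two players.
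\end{abstract}

\section{Introduction}

Submodular functions describe diminishing returns. Examples include cuts in graphs and hypergraphs, coverage, entropy, and many utility functions in economics. Write $f(u\mid A)=f(A\cup\{u\})-f(A)$. A function $f:2^{\N}\to\R$ on a ground set $\N$ of size $n$ is \emph{submodular} if
\[
f(u\mid A)\ge f(u\mid B)\qquad\text{whenever } A\subseteq B\subseteq\N \text{ and } u\in\N\setminus B .
\]
In \emph{unconstrained submodular maximization}, we have oracle access to a non-negative submodular function and look for a set of maximum value. The problem contains Max-Cut and Max-DiCut, and it is a common subroutine in algorithms for constrained problems.

Feige, Mirrokni and Vondr\'ak~\cite{FMV} gave the first constant-factor approximations. They also proved that ratio $1/2+\eps$ requires exponentially many queries for every fixed $\eps>0$. After intermediate improvements~\cite{OV,FNS}, Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS} reached ratio $1/2$ in expectation with the \emph{randomized double greedy} algorithm, which makes $O(n)$ queries. Li, Feldman, Kazemi and Karbasi~\cite{LFKK} showed that even ratio $1/4+\eps$ requires $\Omega(n/\log n)$ queries. Thus both the ratio and the query complexity of randomized algorithms are essentially known.

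Deterministic algorithms have developed along two lines. The first designs them directly. Local search gives ratio $1/3-\eps$~\cite{FMV}, the deterministic version of double greedy gives $1/3$ with $O(n)$ queries~\cite{BFNS}, and an algorithm of Dobzinski and Mor gives about $2/5$~\cite{DM}. Huang and Borodin~\cite{HB} proved that a broad class of deterministic algorithms modeled on double greedy cannot reach $1/2$.

The second line replaces the random choices of an algorithm by an explicit distribution of small support. Buchbinder and Feldman~\cite{BF18} introduced this method and obtained ratio $1/2$ with $O(n^2)$ queries. A variant with ratio $1/2-\eps$ and $O(n/\eps)$ queries is also attributed to the journal version of their paper. Pena and Borodin~\cite{PB} applied the method to Submodular Max-SAT. Small explicit distributions also underlie recent deterministic algorithms for matroid constraints~\cite{BF24,BF25}. To our knowledge, $O(n^2)$ has remained the best deterministic bound for the optimal ratio $1/2$.

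The quadratic cost has a clear source. The analysis of double greedy needs two inequalities for each element, one for the case that the element belongs to the optimum and one for the case that it does not. In a tight instance neither inequality has slack. To satisfy both, the algorithm of~\cite{BF18} may have to split a state of its distribution in two, and both parts must then examine all later elements. Rounding the state instead of splitting it violates one of the inequalities. Buchbinder and Feldman closed their paper by asking whether the number of oracle calls can be reduced. We study the following form of their question:

\emph{Can a deterministic algorithm attain the optimal ratio $1/2$ with a nearly linear number of queries?}

\paragraph{Our Contribution.}
We answer this question affirmatively. Our algorithm has the full guarantee of randomized double greedy, including its additive terms, and holds it on every run.

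\begin{theorem}\label{thm:main}
Given a submodular function $f:2^{\N}\to\R$, Algorithm~\ref{alg:main} deterministically makes $O(n\log^4 n)$ value queries and returns a set $S$ such that
\[
f(S)\ge \frac12\max_{O\subseteq\N}f(O)+\frac{f(\emptyset)+f(\N)}{4}.
\]
In particular, it is a $1/2$-approximation when $f$ is non-negative.
\end{theorem}

The bound does not depend on the magnitudes of the values of $f$. By~\cite{FMV,LFKK}, the ratio is optimal and the number of queries is optimal up to a polylogarithmic factor, even among randomized algorithms.

We use the potential function of~\cite{BFNS}, the explicit distribution of~\cite{BF18}, and the pipage moves of Ageev and Sviridenko~\cite{AS}. The new part is a way to make the rounding error polynomially small while examining each element in only polylogarithmically many states.

A natural attempt gives the states probabilities $1/2,1/4,1/8,\dots$ and lets light states cancel the rounding errors of heavy ones. The difficulty is that different states make different decisions. The marginal values of an element may then vanish in all light states, which leaves them unable to cancel anything. We therefore never let a light state contradict its heavy counterpart. It either follows the heavy state or \emph{postpones} the element. By submodularity, postponing can only increase later marginal values, so a correction is available at every scale. Only polylogarithmically many states postpone any given element, and $O(\log n)$ passes decide all elements. Finally, trying both decisions for a single element creates enough slack to pay for the remaining error.

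The proof uses only three properties of double greedy. They also hold when one must choose exactly one element from each of $n$ pairs. For $S\subseteq\N$, let $[S]=(S\times\{1\})\cup((\N\setminus S)\times\{0\})$.

\begin{theorem}\label{thm:pairs}
Given a submodular function $\varphi$ on the ground set $\N\times\{0,1\}$, a deterministic algorithm makes $O(n\log^4 n)$ value queries and returns $S\subseteq\N$ such that
\[
\varphi([S])\ge\frac12\max_{O\subseteq\N}\varphi([O])+\frac{\varphi(\emptyset)+\varphi(\N\times\{0,1\})}{4}.
\]
In particular, it is a $3/4$-approximation when $\varphi$ is non-negative and monotone.
\end{theorem}

The monotone case contains Submodular Max-SAT~\cite{AGR} and submodular welfare with two players. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\caption{Previous algorithms and our results. The algorithms that we derandomize are marked with $\dagger$.}\label{tab}
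\medskip
\begin{tabular}{lllll}
\hline
Problem & Ratio & Queries & Type & Reference\\ \hline
\multirow{4}{*}{Unconstrained}
 & $1/2$ & $O(n)$ & Randomized & \cite{BFNS}$^\dagger$\\
 & $1/3$ & $O(n)$ & Deterministic & \cite{BFNS}\\
 & $1/2$ & $O(n^2)$ & Deterministic & \cite{BF18}\\
 & $1/2$ & $O(n\log^4 n)$ & Deterministic & \textbf{This paper}\\ \hline
\multirow{3}{*}{Submodular Max-SAT}
 & $3/4$ & $O(n)$ & Randomized & \cite{BFNS}$^\dagger$\\
 & $3/4$ & $O(n^2)$ & Deterministic & \cite{PB}\\
 & $3/4$ & $O(n\log^4 n)$ & Deterministic & \textbf{This paper}\\ \hline
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:pre} recalls the analysis of double greedy. Section~\ref{sec:usm} treats unconstrained maximization. There, Section~\ref{sec:chains} introduces chains of states, Section~\ref{sec:select} selects the chains that may postpone an element, Section~\ref{sec:round} rounds their decisions, Section~\ref{sec:passes} organizes the passes, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:pairs} proves Theorem~\ref{thm:pairs}, and Section~\ref{sec:concl} lists open questions.

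\section{Preliminary}\label{sec:pre}

The function is accessed through a \emph{value oracle}, and the \emph{query complexity} of an algorithm is its worst-case number of oracle calls. We abbreviate $X\cup\{u\}$ to $X+u$ and $Y\setminus\{u\}$ to $Y-u$. Logarithms are to base $2$. The two lemmas of this section are from the analysis in~\cite{BFNS}. We include their proofs for completeness.

\paragraph{States.}
A \emph{state} is a pair $\sigma=(X,Y)$ with $X\subseteq Y\subseteq\N$. The elements of $Y\setminus X$ are \emph{pending}, and the state is \emph{final} if $X=Y$. \emph{Accepting} a pending element $u$ gives the state $(X+u,Y)$, and \emph{rejecting} it gives $(X,Y-u)$. A state $(X',Y')$ \emph{extends} $(X,Y)$ if $X\subseteq X'\subseteq Y'\subseteq Y$. For a pending element $u$, define
\[
a_u(\sigma)=f(X+u)-f(X),\qquad b_u(\sigma)=f(Y-u)-f(Y),\qquad c_u(\sigma)=a_u(\sigma)+b_u(\sigma).
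\]
For a set $O\subseteq\N$, the \emph{potential} of the state is
\[
\Psi_O(\sigma)=f(X)+f(Y)+2f\bigl((O\cup X)\cap Y\bigr).
\]
Thus $\Psi_O(\emptyset,\N)=f(\emptyset)+f(\N)+2f(O)$ and $\Psi_O(S,S)=4f(S)$.

\paragraph{Payoffs.}
For $a,b\in\R$, define the \emph{payoff vectors}
\[
\acc(a,b)=(a,\;a-2b),\qquad \rej(a,b)=(b-2a,\;b).
\]
Both are linear in $(a,b)$.

\begin{lemma}\label{lem:dg}
Let $u$ be pending in $\sigma$, and put $a=a_u(\sigma)$ and $b=b_u(\sigma)$.
\begin{enumerate}
\item[(i)] $a+b\ge0$.
\item[(ii)] If $\sigma'$ extends $\sigma$ and $u$ is pending in $\sigma'$, then $a_u(\sigma')\le a$ and $b_u(\sigma')\le b$.
\item[(iii)] Accepting $u$ increases $\Psi_O$ by at least the first coordinate of $\acc(a,b)$ if $u\in O$, and by at least its second coordinate if $u\notin O$. The same holds for rejecting $u$ and $\rej(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $a=f(u\mid X)$, $b=-f(u\mid Y-u)$ and $X\subseteq Y-u$. Submodularity gives (i) and (ii).

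For (iii), let $Z=(O\cup X)\cap Y$, so that $X\subseteq Z-u\subseteq Y-u$. Accepting increases $f(X)+f(Y)$ by $a$. If $u\in O$, it leaves $Z$ unchanged. Otherwise it changes $f(Z)$ by $f(u\mid Z)\ge-b$. Rejecting increases $f(X)+f(Y)$ by $b$. If $u\notin O$, it leaves $Z$ unchanged. Otherwise it changes $f(Z)$ by $-f(u\mid Z-u)\ge-a$.
\end{proof}

\begin{lemma}\label{lem:mix}
If $a+b\ge0$, then for some $p\in[0,1]$ both coordinates of $p\acc(a,b)+(1-p)\rej(a,b)$ are non-negative.
\end{lemma}
\begin{proof}
Take $p=1$ if $b\le0$, and otherwise take $p=0$ if $a\le 0$. If $a,b>0$, take $p=a/(a+b)$. Both coordinates then equal $(a-b)^2/(a+b)$.
\end{proof}

\paragraph{Mean and Bias.}
For $z=(z_1,z_2)$, let $\mean(z)=(z_1+z_2)/2$ and $\bias(z)=(z_1-z_2)/2$. Then
\begin{equation}\label{eq:min}
\min\{z_1,z_2\}=\mean(z)-|\bias(z)|,
\end{equation}
and
\begin{equation}\label{eq:bias}
\bias(\acc(a,b))=b,\qquad \bias(\rej(a,b))=-a .
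\end{equation}

\section{Unconstrained Maximization}\label{sec:usm}

Throughout this section we use the parameters
\[
g=\max_{u\in\N}\max\{a_u(\emptyset,\N),\,b_u(\emptyset,\N)\},\qquad
L=12+\lceil2\log n\rceil,\qquad \theta=2^{2-L}g,\qquad R=128 .
\]
By Lemma~\ref{lem:dg}, every pending element of every state satisfies
\begin{equation}\label{eq:c}
0\le c_u(\sigma)\le 2g .
\end{equation}

The main algorithm tries both decisions for an element that attains $g$. One of them increases the potential by at least $g/3$. It then completes each of the two states with the procedure \textsc{MultiPass}, which loses less than $g/3$.

\begin{algorithm}[H]
\caption{\textsc{Main}$(f)$}\label{alg:main}
Compute $g$ and an element $u^*$ that attains it\;
\lIf{$g=0$}{\Return $\emptyset$}
$S_1\gets\textsc{MultiPass}(\{u^*\},\N)$\;
$S_2\gets\textsc{MultiPass}(\emptyset,\N-u^*)$\;
\Return the one of $S_1,S_2$ with the larger value\;
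\end{algorithm}

In Sections~\ref{sec:chains}--\ref{sec:passes} we assume that $g>0$, and hence $\theta>0$.

\subsection{Chains of States}\label{sec:chains}

Let $\pi_i=2^{-i}$ for $1\le i<L$, and let $\pi_L=2^{1-L}$. These numbers sum to $1$, and they satisfy $\pi_i\le1/2$ and $\pi_i\le2\pi_{i+1}$.

\begin{definition}[Chain]
A \emph{chain} of weight $w\in(0,1]$ is a sequence of states $\sigma_1,\dots,\sigma_L$ in which $\sigma_i$ extends $\sigma_{i+1}$ for every $i<L$. The state $\sigma_i$ has weight $w\pi_i$.
\end{definition}

So the lighter states of a chain have made fewer decisions. Fix an element $u$ that is pending in all states of the chain. For a set $I\subseteq\{1,\dots,L\}$ of positions, put
\[
A(I)=\sum_{i\in I}w\pi_i\,a_u(\sigma_i),\qquad B(I)=\sum_{i\in I}w\pi_i\,b_u(\sigma_i),\qquad C(I)=A(I)+B(I).
\]
We write $[i,k]$ for the set of integers from $i$ to $k$. The \emph{size} of the chain for $u$ is $v=C([1,L])$. By~\eqref{eq:c}, we have $0\le C(I)\le v\le 2gw$ for every $I$.

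\begin{definition}[Action]
An \emph{action} of the chain on $u$ consists of a direction, which is accept or reject, and a length $\ell\in[0,L]$. The first $\ell$ states decide $u$ in that direction, and the other states \emph{postpone} $u$, that is, leave it pending. The \emph{payoff} of the action is $\acc(A([1,\ell]),B([1,\ell]))$ or $\rej(A([1,\ell]),B([1,\ell]))$, according to the direction.
\end{definition}

An action turns a chain into a chain. By Lemma~\ref{lem:dg}(iii) and linearity, it increases $\sum_i w\pi_i\Psi_O(\sigma_i)$ by at least the smaller coordinate of its payoff. More precisely, the first coordinate applies if $u\in O$, and the second applies if $u\notin O$.

The next lemma is the reason for using chains. Whatever the function does, a chain has a suffix at every scale between $\theta$ and its own size.

\begin{lemma}\label{lem:suffix}
If $\theta\le x\le v$, then there is a position $i$ with $x\le C([i,L])\le3x$.
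\end{lemma}
\begin{proof}
Let $i$ be the largest position with $C([i,L])\ge x$. If $i=L$, then $C([i,L])\le2^{1-L}\cdot2g=\theta\le x$. Suppose that $i<L$. Lemma~\ref{lem:dg}(ii) gives $c_u(\sigma_i)\le c_u(\sigma_{i+1})$, and therefore
\[
w\pi_i\,c_u(\sigma_i)\le2w\pi_{i+1}\,c_u(\sigma_{i+1})\le2\,C([i+1,L]).
\]
Hence $C([i,L])\le3\,C([i+1,L])<3x$.
\end{proof}

\subsection{Selecting the Chains That May Postpone}\label{sec:select}

Now consider $m$ chains such that $u$ is pending in all their states. Number them so that their sizes satisfy $v_1\ge\dots\ge v_m$, and put $v_j=0$ for $j>m$. The rounding error of a very large chain cannot be canceled by much smaller ones. We therefore set aside a few of the largest chains, so that the remaining sizes decrease slowly.

\begin{lemma}\label{lem:select}
One can compute integers $H,T\ge0$ with the following properties, where $V=v_{H+1}$.
\begin{enumerate}
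\item[(i)] $H+RT\le RL$. Moreover, if $v_1\le\theta$, then $H=T=0$.
\item[(ii)] $2^{-T}V\le2\theta$.
\item[(iii)] $\theta<2^{-t}V\le v_{H+Rt}$ for every $t\in[1,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integers $s\ge0$, let $\rho(s)=2^s\max\{v_{Rs+1},\theta\}$. Choose $s$ to minimize $\rho$. A minimizer exists because $\rho(s)\ge2^s\theta$. Put $H=Rs$, and let $T$ be the smallest non-negative integer satisfying (ii).

For $t\in[1,T]$, the minimality of $T$ gives $2^{-t}V>\theta$. The inequality $\rho(s+t)\ge\rho(s)$ gives
\[
\max\{v_{H+Rt+1},\theta\}\ge2^{-t}V .
\]
Thus $v_{H+Rt}\ge v_{H+Rt+1}\ge2^{-t}V$, which proves (iii).

We also have $2^T\theta\le\max\{V,\theta\}$, by (iii) if $T\ge1$ and trivially if $T=0$. Consequently,
\[
2^{s+T}\theta\le\rho(s)\le\rho(0)=\max\{v_1,\theta\}\le2g=2^{L-1}\theta .
\]
This shows that $s+T\le L$, and that $s+T=0$ if $v_1\le\theta$.
\end{proof}

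The chains $j\le H$ will postpone $u$ in all their states. The next $RT$ chains form the \emph{groups}
\[
G_t=[\,H+R(t-1)+1,\;H+Rt\,],\qquad t\in[1,T].
\]
These chains exist, because their sizes are positive by (iii). For each $j\in G_t$, apply Lemma~\ref{lem:suffix} with $x=2^{-t}V$. This gives a suffix $I_j$, called the \emph{tail} of chain $j$, whose size $\gamma_j=C_j(I_j)$ satisfies
\begin{equation}\label{eq:gamma}
2^{-t}V\le\gamma_j\le3\cdot2^{-t}V .
\end{equation}
Here and below, a subscript $j$ on $A$, $B$ or $C$ refers to chain $j$. A chain in a group will postpone $u$ either on its tail or nowhere. The chains $j>H+RT$ will decide $u$ in all their states.

\subsection{Rounding}\label{sec:round}

We first choose the actions fractionally. Each chain $j>H$ has a variable $p_j\in[0,1]$, where $1$ means accept and $0$ means reject. Each chain in a group also has a variable $q_j\in[0,1]$, where $1$ means that the tail follows this direction and $0$ means that it postpones. Define
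\[
\hat A_j=A_j([1,L])-(1-q_j)A_j(I_j),\qquad \hat B_j=B_j([1,L])-(1-q_j)B_j(I_j),
\]
omitting the second terms for chains outside the groups. Let
\[
P=\sum_{H<j\le m}\Bigl(p_j\acc(\hat A_j,\hat B_j)+(1-p_j)\rej(\hat A_j,\hat B_j)\Bigr)\in\R^2 .
\]
When all variables are integral, $P$ is the total payoff of the corresponding actions. Moreover, $P$ is jointly affine in any set of variables that belong to distinct chains.

The \emph{slope} of a variable $x$ is $e(x)=\partial\bias(P)/\partial x$. By~\eqref{eq:bias},
\begin{equation}\label{eq:slopep}
e(p_j)=\hat A_j+\hat B_j\in[0,v_j]\subseteq[0,V].
\end{equation}
Once $p_j$ is integral, the derivative of $P$ in $q_j$ is the fixed vector
\[
z_j=\begin{cases}\acc(A_j(I_j),B_j(I_j))&\text{if }p_j=1,\\ \rej(A_j(I_j),B_j(I_j))&\text{if }p_j=0.\end{cases}
\]
We then call chain $j$ \emph{definite} if both coordinates of $z_j$ are at least $\gamma_j/4$, or both are at most $-\gamma_j/4$. Otherwise we call it \emph{flexible}. A definite chain can improve both coordinates of $P$. The next lemma shows that a flexible chain can adjust the bias at the scale of its tail.

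\begin{lemma}\label{lem:flex}
If chain $j$ is flexible, then $\gamma_j/4\le|e(q_j)|\le5\gamma_j/4$.
\end{lemma}
\begin{proof}
Suppose that $p_j=1$, and put $\beta=B_j(I_j)$. Then $z_j=(\gamma_j-\beta,\;\gamma_j-3\beta)$ and $e(q_j)=\beta$. If $\beta\le\gamma_j/4$, both coordinates are at least $\gamma_j/4$. If $\beta\ge5\gamma_j/4$, both are at most $-\gamma_j/4$. So $\beta$ lies between these two values.

If $p_j=0$, put $\alpha=A_j(I_j)$. Then $z_j=(\gamma_j-3\alpha,\;\gamma_j-\alpha)$ and $e(q_j)=-\alpha$, and the same argument applies.
\end{proof}

\paragraph{Three Moves.}
Each of the following moves changes variables of distinct chains along a line through the current point. It has two candidate end points, on opposite sides of the current point. Since $P$ is affine on the line, one of them does not decrease $\mean(P)$, and we always choose such an end point.
\begin{itemize}
\item \textbf{Pipage}~\cite{AS}. Given two fractional variables $x$ and $x'$, choose $(\delta,\delta')\ne(0,0)$ with $\delta e(x)+\delta'e(x')=0$. Move in the direction $\pm(\delta,\delta')$ until one of the two variables becomes integral.
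\item \textbf{Absorb}. We are given a fractional variable $x$ and a set $F$ of flexible chains that does not contain the chain of $x$. Let $M=\sum_{j\in F}|e(q_j)|$. Change $x$ by $\Delta\in\{-x,\,1-x\}$, and for each $j\in F$ change $q_j$ by $-\Delta\, e(x)\operatorname{sign}(e(q_j))/M$.
\item \textbf{Round}. Change a single fractional variable $x$ to $0$ or $1$.
\end{itemize}
Pipage and Absorb preserve $\bias(P)$. By~\eqref{eq:min}, applied to the change in $P$, they decrease neither coordinate of $P$. Round decreases each coordinate by at most $|e(x)|$.

Algorithm~\ref{alg:balance} rounds the directions first and then the groups, one at a time. Each stage passes at most one fractional variable, the \emph{carry}, to the next stage.

\begin{algorithm}[H]
\caption{\textsc{Balance}$(u,\text{chains }1,\dots,m)$}\label{alg:balance}
Compute $H$, $T$, $V$, the groups and the tails as in Section~\ref{sec:select}\;
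Set every $q_j\gets1/2$, and choose every $p_j$ by Lemma~\ref{lem:mix} applied to $(\hat A_j,\hat B_j)$\;\label{ln:init}
Apply Pipage to the variables $p_j$ until at most one, the carry, is fractional\;\label{ln:p}
\For{$t=1$ \KwTo $T$}{
  \If{there is a carry $x$}{
    Let $F$ be the set of flexible chains in $G_t$, excluding the chain of $x$\;
    \leIf{$|F|\ge64$}{Absorb $x$ into $F$}{Round $x$}\label{ln:carry}
  }
  For each definite $j\in G_t$, set $q_j\gets1$ if $z_j$ is positive and $q_j\gets0$ if $z_j$ is negative\;\label{ln:def}
  Apply Pipage to the variables $q_j$ of the flexible $j\in G_t$ until at most one, the new carry, is fractional\;\label{ln:q}
}
Round the carry, if there is one\;\label{ln:last}
\Return the actions given by $p$ and $q$, with length $0$ for the chains $j\le H$\;
\end{algorithm}

\begin{theorem}\label{thm:balance}
Algorithm~\ref{alg:balance} makes $O(mL)$ queries and returns actions with the following properties.
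\begin{enumerate}
\item[(i)] Both coordinates of their total payoff are at least $-8\theta$.
\item[(ii)] At most $RL$ chains contain a state that postpones $u$.
\item[(iii)] If every chain has size at most $\theta$, then no state postpones $u$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algorithm needs only $a_u$ and $b_u$ in the $mL$ states, which gives the query bound. Only the chains $j\le H+RT$ can postpone $u$, so (ii) and (iii) follow from Lemma~\ref{lem:select}(i).

To prove (i), let $E_t=8\cdot2^{-t}V$. We show that the following invariant holds before iteration $t$ for $t\in[1,T]$, and also after the loop for $t=T+1$.
\begin{enumerate}
\item[(a)] Both coordinates of $P$ are non-negative.
\item[(b)] The variables $q_j$ of the groups $G_t,\dots,G_T$ equal $1/2$. All other variables are integral, except possibly one carry $x\in(0,1)$.
\item[(c)] The carry satisfies $|e(x)|\le E_t$.
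\end{enumerate}
Lemma~\ref{lem:mix} applies in line~\ref{ln:init} because $\hat A_j+\hat B_j\ge0$. It gives (a), which line~\ref{ln:p} preserves. Part (b) is clear for $t=1$, and (c) follows from~\eqref{eq:slopep}.

Consider iteration $t$, and suppose that there is a carry $x$. Every chain of $G_t$ other than the chain of $x$ has an integral direction, so it is definite or flexible. There are at least $R-1=127$ such chains. We distinguish two cases.

\emph{Case 1: $|F|\ge64$.} By Lemma~\ref{lem:flex} and~\eqref{eq:gamma},
\[
M\ge64\cdot\frac{2^{-t}V}{4}=2E_t .
\]
Thus Absorb changes each $q_j$ with $j\in F$ by at most $E_t/M\le1/2$. These variables were equal to $1/2$, so they stay in $[0,1]$. Neither coordinate of $P$ decreases.

\emph{Case 2: $|F|\le63$.} Round decreases each coordinate of $P$ by at most $E_t$. However, at least $64$ chains of $G_t$ are definite. In line~\ref{ln:def}, each of them moves $q_j$ by $1/2$ in the favorable direction, which increases both coordinates by at least $\gamma_j/8\ge2^{-t}V/8$. Together they restore at least $E_t$.

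In both cases, and also when there is no carry, all directions are integral before line~\ref{ln:def}. Hence every chain of $G_t$ is then definite or flexible. Lines~\ref{ln:def} and~\ref{ln:q} never decrease a coordinate of $P$, so (a) and (b) hold for $t+1$. A new carry is the variable $q_j$ of a flexible chain in $G_t$. By Lemma~\ref{lem:flex} and~\eqref{eq:gamma},
\[
|e(q_j)|\le\frac54\cdot3\cdot2^{-t}V\le E_{t+1},
\]
which gives (c).

Finally, line~\ref{ln:last} makes all variables integral. It decreases each coordinate of $P$ by at most $E_{T+1}=4\cdot2^{-T}V$, which is at most $8\theta$ by Lemma~\ref{lem:select}(ii).
\end{proof}

\subsection{Multi-Pass Double Greedy}\label{sec:passes}

It remains to deal with the postponed elements. At the start of each pass, every state that is not final becomes a chain of $L$ identical copies. At the end of the pass, the states of all chains become separate states again. The total number of states may be large, but each element is pending in only a few of them.

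\begin{algorithm}[H]
\caption{\textsc{MultiPass}$(\sigma_0)$}\label{alg:passes}
Let $\mathcal D$ be the list consisting of $\sigma_0$ with weight $1$\;
\For{$r=1$ \KwTo $L$}{
  Replace every non-final state of $\mathcal D$, of weight $w$, by a chain of weight $w$ made of $L$ copies of that state\;
  \For{each $u\in\N$, in a fixed order}{
    Let $J$ be the set of chains in which $u$ is pending\;
    \lIf{$J\ne\emptyset$}{apply the actions returned by \textsc{Balance}$(u,J)$}
  }
  Replace every chain by its $L$ states, with their weights\;
}
\Return a set $S$ of maximum value among the final states $(S,S)$ of $\mathcal D$\;
\end{algorithm}

When a pass reaches $u$, it has not yet acted on $u$. So $u$ is pending either in all states of a chain or in none, as \textsc{Balance} requires. The weights of all states always sum to $1$.

\begin{lemma}\label{lem:final}
After pass $L$, every state is final.
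\end{lemma}
\begin{proof}
Since $\pi_i\le1/2$ for all $i$, every chain of pass $r$ has weight at most $2^{1-r}$. In pass $L$, every chain therefore has size at most $2g\cdot2^{1-L}=\theta$ for every element. By Theorem~\ref{thm:balance}(iii), nothing is postponed in this pass.
\end{proof}

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:passes} makes $O(nL^4)$ queries.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:balance}(ii), each element is pending in at most $RL\cdot L$ states at the end of a pass. Hence every call to \textsc{Balance} has $|J|\le RL^2$ and makes $O(L^3)$ queries. There are at most $nL$ calls.

Every chain has a pending element when it is created, so a pass creates at most $nRL^2$ chains. The whole run therefore creates $O(nL^4)$ states. Evaluating the final ones is within the same bound.
\end{proof}

\begin{theorem}\label{thm:passes}
For every state $\sigma_0$, the set $S$ returned by Algorithm~\ref{alg:passes} satisfies
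\[
4f(S)\ge\Psi_O(\sigma_0)-\frac{3g}{32}\qquad\text{for every }O\subseteq\N .
\]
\end{theorem}
\begin{proof}
Fix $O$, and let $\Psi$ be the weighted sum of $\Psi_O$ over all current states. Initially $\Psi=\Psi_O(\sigma_0)$. Forming and dissolving chains does not change $\Psi$.

The actions on an element $u$ increase $\Psi$ by at least the first coordinate of their total payoff if $u\in O$, and by at least the second coordinate otherwise. By Theorem~\ref{thm:balance}(i), each of the at most $nL$ calls thus decreases $\Psi$ by at most $8\theta$. Since $L\ge12$ and $2^{L/2}\ge64n$, the total decrease is at most
\[
8\theta nL=32g\cdot\frac{n}{2^{L/2}}\cdot\frac{L}{2^{L/2}}\le32g\cdot\frac1{64}\cdot\frac{12}{64}=\frac{3g}{32}.
\]
By Lemma~\ref{lem:final}, the final value of $\Psi$ is a convex combination of the numbers $4f(X)$ over the final states $(X,X)$. It is therefore at most $4f(S)$.
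\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Computing $g$ takes $O(n)$ queries. By Lemma~\ref{lem:count}, the two calls to \textsc{MultiPass} take $O(n\log^4n)$ queries. Let $O$ be an optimal set. It suffices to prove that $4f(S)\ge\Psi_O(\emptyset,\N)$.

If $g=0$, then Lemma~\ref{lem:dg}(i) and (ii) force $a_u=b_u=0$ for every pending element of every state. By Lemma~\ref{lem:dg}(iii), rejecting all elements does not decrease $\Psi_O$. So $S=\emptyset$ satisfies the required inequality.

Suppose that $g>0$. Put $a=a_{u^*}(\emptyset,\N)$ and $b=b_{u^*}(\emptyset,\N)$, so that $\max\{a,b\}=g$. If $u^*\in O$, the better of the two decisions on $u^*$ increases $\Psi_O$ by at least
\[
\max\{a,\;b-2a\}\ \ge\ \max\Bigl\{a,\;\tfrac23a+\tfrac13(b-2a)\Bigr\}\ =\ \max\{a,\;b/3\}\ \ge\ g/3 .
\]
If $u^*\notin O$, it increases $\Psi_O$ by at least $\max\{a-2b,\,b\}$, which is at least $g/3$ by symmetry. Applying Theorem~\ref{thm:passes} to the resulting state gives
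\[
4f(S)\ \ge\ \Psi_O(\emptyset,\N)+\frac g3-\frac{3g}{32}\ \ge\ 2f(O)+f(\emptyset)+f(\N).\qedhere
\]
\end{proof}

The computation between queries is also small. A call to \textsc{Balance} sorts $m=O(L^2)$ numbers, computes $mL$ suffix sums, and performs $O(m)$ moves on $O(1)$ variables each. The sets $J$ of the next pass can be recorded as elements are postponed. Apart from storing and writing down the queried sets, the algorithm thus performs $O(n\log^4n)$ arithmetic operations and comparisons.

\section{Pair Constraints}\label{sec:pairs}

In this section $\varphi$ is a submodular function on $\N\times\{0,1\}$, and $u^i$ denotes the element $(u,i)$. We adapt the marginal values and the potential as in the Submodular Max-SAT algorithm of~\cite{BFNS}, and then run Algorithm~\ref{alg:main}.

\subsection{Marginal Values and Potential}

States, acceptance and rejection are defined on $\N$ as before. A state $\sigma=(X,Y)$ determines the set $U$ of elements already chosen and the set $W$ of elements not yet ruled out:
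\[
U=(X\times\{1\})\cup((\N\setminus Y)\times\{0\}),\qquad W=(Y\times\{1\})\cup((\N\setminus X)\times\{0\}).
\]
For a pending $u$ and a set $O\subseteq\N$, redefine
\begin{align*}
a_u(\sigma)&=\varphi(u^1\mid U)-\varphi(u^0\mid W-u^0),\\
b_u(\sigma)&=\varphi(u^0\mid U)-\varphi(u^1\mid W-u^1),\\
\Psi_O(\sigma)&=\varphi(U)+\varphi(W)+2\varphi\bigl([(O\cup X)\cap Y]\bigr).
\end{align*}

\begin{lemma}\label{lem:pairs}
All three parts of Lemma~\ref{lem:dg} hold with these definitions.
\end{lemma}
\begin{proof}
Part (i) follows from submodularity, since $U\subseteq W-u^i$ for $i=0,1$. Extending a state enlarges $U$ and shrinks $W$, which gives (ii).

Accepting $u$ adds $u^1$ to $U$ and removes $u^0$ from $W$. It therefore increases $\varphi(U)+\varphi(W)$ by $a_u(\sigma)$. If $u\in O$, the set $[(O\cup X)\cap Y]$ does not change. Otherwise it changes from $Z+u^0$ to $Z+u^1$, for a set $Z$ with $U\subseteq Z\subseteq W-u^0-u^1$. Its value then changes by
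\[
\varphi(u^1\mid Z)-\varphi(u^0\mid Z)\ \ge\ \varphi(u^1\mid W-u^1)-\varphi(u^0\mid U)\ =\ -b_u(\sigma).
\]
This proves (iii) for acceptance. Rejection is symmetric.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Section~\ref{sec:usm} uses only Lemma~\ref{lem:dg}, the fact that $a_u$ and $b_u$ take $O(1)$ queries, and the potentials of the initial and final states. Run Algorithm~\ref{alg:main} with the new marginal values, and let the value of a set $S$ be $\varphi([S])$. We have
\[
\Psi_O(\emptyset,\N)=\varphi(\emptyset)+\varphi(\N\times\{0,1\})+2\varphi([O]),\qquad \Psi_O(S,S)=4\varphi([S]).
\]
By Lemma~\ref{lem:pairs}, the proof of Theorem~\ref{thm:main} gives the query bound and $\Psi_O(S,S)\ge\Psi_O(\emptyset,\N)$ for every $O$. This is the claimed inequality. If $\varphi$ is non-negative and monotone, then $\varphi(\emptyset)\ge0$ and $\varphi(\N\times\{0,1\})\ge\varphi([O])$, which gives the ratio $3/4$.
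\end{proof}

In \emph{Submodular Max-SAT}, we choose a truth assignment to $n$ variables to maximize a non-negative monotone submodular function $h$ of the set of satisfied clauses. In \emph{two-player submodular welfare}, we choose $S\subseteq\N$ to maximize $f_1(S)+f_2(\N\setminus S)$, where $f_1$ and $f_2$ are non-negative, monotone and submodular.

\begin{corollary}
Both problems have deterministic $3/4$-approximation algorithms that make $O(n\log^4n)$ value queries.
\end{corollary}
\begin{proof}
For Submodular Max-SAT, identify $u^1$ and $u^0$ with the two literals of the variable $u$. Let $\varphi(Q)$ be the value under $h$ of the set of clauses that contain a literal of $Q$. As $Q$ grows, this set of clauses grows, and the set of new clauses contributed by a further literal shrinks. Since $h$ is monotone and submodular, so is $\varphi$.

For welfare, let $\varphi(Q)=f_1(\{u:u^1\in Q\})+f_2(\{u:u^0\in Q\})$. In both cases $\varphi([S])$ is the objective, and a query to $\varphi$ costs $O(1)$ original queries. Apply Theorem~\ref{thm:pairs}.
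\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that double greedy can be derandomized with no loss in its guarantee and only a polylogarithmic increase in the number of queries. This determines, up to polylogarithmic factors, the deterministic query complexity of attaining the optimal ratio for unconstrained submodular maximization.

We did not optimize the constants, and we do not know whether $O(n)$ queries suffice for ratio exactly $1/2$. It would also be interesting to balance more than two inequalities per element by postponing decisions, as would be needed for $k$-submodular maximization.

\end{document}
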